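\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\usepackage[utf8]{inputenc}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\na}{\nabla}
\newcommand{\eps}{\varepsilon}
\newcommand{\param}{\mathfrak p}
\newcommand{\Av}{\operatorname{Av}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assu}{Assumption}

\title{The optimal dimension-free rate of unadjusted generalized HMC in the convex smooth case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
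We study unadjusted generalized HMC with step size $\delta$, $K$ Verlet steps per transition and damping $\eta$, for potentials with $mI_d\le\na^2U\le LI_d$. Let $\gamma=(1-\eta^2)/(K\delta)$ be the friction. Under the single condition $\gamma^2\ge L+3\eta^2m$, we prove that the chain, possibly with stochastic gradients, contracts at exactly the rate of the slowest Gaussian target. This condition is optimal up to a universal constant: if $\gamma/\sqrt L$ and $m/L$ are small enough then, for every stable step size, there are smooth targets in the class whose mixing time is stretched exponential in the dimension. Consequently, the best dimension-free convergence rate per gradient evaluation is of order $\delta m/\sqrt L$. The accelerated rate $\delta\sqrt m$, which holds for Gaussian targets and is suggested by the continuous-time theory, cannot be reached in a dimension-free way, however small $\delta$ is.
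\end{abstract}

\noindent\textbf{MSC class:} 65C05, 60J22

\section{Overview}\label{sec:overview}

Unadjusted generalized Hamiltonian Monte Carlo (gHMC) approximately samples a density proportional to $e^{-U}$ on $\R^d$. It updates a position $x$ and a velocity $v$ by two kinds of moves. The first is the position Verlet step of size $\delta>0$,
\begin{equation}\label{eq:verlet}
x\leftarrow x+\tfrac\delta2v,\qquad v\leftarrow v-\delta\na U(x),\qquad x\leftarrow x+\tfrac\delta2v .
\end{equation}
The second is the velocity randomization
\begin{equation}\label{eq:refresh}
v\leftarrow\eta v+\sqrt{1-\eta^2}\,G,
\end{equation}
with $\eta\in[0,1)$ and $G$ a fresh standard Gaussian vector. A transition consists of one randomization, $K$ Verlet steps and a second randomization. Position HMC is the case $\eta=0$, and $K=1$ gives a splitting scheme for the underdamped Langevin diffusion. We assume that $mI_d\le\na^2U\le LI_d$ with $0<m<L$, and we write
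\[
T=K\delta,\qquad \gamma=\frac{1-\eta^2}{T},\qquad \kappa=\frac Lm
\]
for the integration time, the friction and the condition number. The question is how fast the chain converges to its own invariant measure, uniformly over $U$ and $d$.

The remainder of this section describes the results informally and compares them with earlier work. They are stated in Section~\ref{sec:results}. The proofs are in the appendix, Section~\ref{sec:proofA} for the contraction and Section~\ref{sec:proofB} for the lower bound.

\subsection{High friction}

Gouraud, Le Bris, Majka and Monmarch\'e \cite[Theorem 12]{GLMM} proved a dimension-free contraction for gHMC in three regimes of parameters, ranging from the Langevin scaling to position HMC. Each of these regimes forces $\delta\sqrt L=O(1/\kappa)$, and the two that allow inertia force $T\sqrt L=O(1/\kappa)$. The resulting rate per gradient evaluation is at best of order $\kappa^{-2}$.

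Sharper results are known at the two ends of the family. For $K=1$, Leimkuhler, Paulin and Whalley \cite{LPW1,LPW2} obtained the right order of the rate for step sizes up to a multiple of $L^{-1/2}$. Chen and Vempala \cite{CV} obtained the right order for $\eta=0$ with the exact Hamiltonian flow. For the Langevin diffusion, Dalalyan and Riou-Durand \cite{DRD} showed that the worst rate is the Gaussian one when $\gamma^2\ge L+3m$. For gHMC with non-convex potentials, see \cite{CDMS,CM}.

Theorem~\ref{thm:contraction} is the counterpart of the exact result of \cite{DRD} for the whole discrete family. If
\begin{equation}\label{eq:condition}
\gamma^2\ge L+3\eta^2m,
\end{equation}
then two synchronously coupled chains approach each other at least as fast as they do for $U(x)=m|x|^2/2$. No constant is lost in the rate, and there is no further condition on $\delta$, $K$ or $\eta$. The rate per gradient evaluation is of order $\delta m/\gamma$, which reaches $\kappa^{-1}$.

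\subsection{Low friction}

On Gaussian targets, a friction of order $\sqrt m$ gives the rate $\delta\sqrt m$ \cite{GLMM}, a gain of $\sqrt\kappa$ over anything allowed by \eqref{eq:condition}. The diffusion enjoys the same gain for general convex potentials, with dimension-free constants, both in $L^2$ \cite{CLW} and in relative entropy \cite{Lu}. Whether the Wasserstein rate of the unadjusted chain does so too is left open in \cite[Remark 14]{GLMM}.

Two obstructions are known. First, synchronous coupling of the diffusion need not contract any Euclidean norm when $\gamma\le\sqrt L-\sqrt m$ \cite[Proposition 4]{Mon}. This limits a method of proof, and the diffusion converges quickly in spite of it. Second, for $K=1$, Bou-Rabee \cite{BR} proved that no tuning gives a rate per step of larger order than $1/\kappa$; see also Sharma \cite{Sharma}. Their examples are low-dimensional and come from cycles of the heavy-ball method \cite{GTD}, which is the chain without its noise. Such cycles do not exist when $\delta L<2\gamma$ \cite{GFJ}. Accordingly, the bound $1/\kappa$ is compatible with the accelerated rate $\delta\sqrt m$ for all $\delta\le\sqrt m/L$.

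Theorem~\ref{thm:meta} rules this out, for all $K$. If $\gamma/\sqrt L$ and $1/\kappa$ are below a universal constant, the chain has \emph{no} dimension-free rate, whatever the step size. It follows that the optimal dimension-free rate at step size $\delta$ is of order $\delta\sqrt L/\kappa$, and that position HMC already attains this order (Corollary~\ref{cor:rate}). In particular, the limits $\delta\to0$ and $d\to\infty$ do not commute.

\subsection{The mechanism of the lower bound}

The discretization error keeps the chain slightly out of thermal equilibrium, and we build a potential that amplifies this defect. Its coordinates are harmonic oscillators placed on a tree. Each one is weakly coupled to many triples of children. Two members of a triple have frequency $1$, and the third is an ordinary thermal oscillator of frequency around $3$. If the first two have effective inverse temperature $\beta$, a parent of frequency $1$ acquires, through the resonance $3-1-1=1$, the inverse temperature
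\[
\beta'\simeq\frac{\tan(3\delta/2)}{\tan(\delta/2)}-2\beta\simeq3+2\delta^2-2\beta .
\]
For $\delta=0$, the true value $\beta=1$ is a fixed point of this map, but an unstable one. For $\delta>0$, the leaves start at distance of order $\delta^2$ from the fixed point, and this distance doubles at each level. After $O(\ln(1/\delta))$ levels the tree exerts a negative friction on its root, which sustains a large oscillation. The root also has a stable rest state, so the chain is metastable.

Several ideas here come from statistical physics: baths of oscillators \cite{FKM}, the fluctuation-dissipation relation \cite{Kubo}, and the virtual temperatures produced by autonomous thermal machines and their concatenations \cite{BLPS,SMSB}. To our knowledge they have not been used before to amplify a discretization error. No result of these works is needed in the proof.

\section{Results}\label{sec:results}

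Let $P$ be the transition operator of the gHMC chain $z_n=(x_n,v_n)$ with parameters $\param=(\delta,K,\eta)$. In the stochastic gradient version (SGgHMC), $\na U(x)$ is replaced in \eqref{eq:verlet} by $b(x,\theta)$, with an independent copy of a random variable $\theta$ at each Verlet step. A parallel coupling is a pair of chains built from the same variables $G$ and $\theta$. We denote by $\mathcal W_2$ the Wasserstein distance on the set $\mathcal P_2$ of laws on $\R^{2d}$ with a finite second moment.

\subsection{The exact contraction rate}

\begin{assu}\label{assu}
There are $0<m<L$ such that, for all $x,x'\in\R^d$ and all $\theta$, the vectors $u=x-x'$ and $g=b(x,\theta)-b(x',\theta)$ satisfy
\begin{equation}\label{eq:sector}
(g-mu)\cdot(Lu-g)\ge0 .
\end{equation}
\end{assu}

This holds if each $b(\cdot,\theta)$ is the gradient of a function with Hessian between $mI_d$ and $LI_d$, since $g$ is then the image of $u$ by a symmetric matrix with spectrum in $[m,L]$. Set
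\[
\varphi=2\arcsin\frac{\delta\sqrt m}2,\qquad \mathsf c=\cos(K\varphi),\qquad \mathsf s=\frac{\delta\sin(K\varphi)}{2\tan(\varphi/2)},\qquad \mathsf d=\sqrt{(1+\eta^2)^2\mathsf c^2-4\eta^2}.
\]
We will see that $\mathsf c,\mathsf s,\mathsf d$ are positive under \eqref{eq:condition}. Define
\[
r=\frac{(1+\eta^2)\mathsf c+\mathsf d}2,\qquad \|(x,v)\|_*^2=|x|^2+\frac1{\mathsf d^2}\big|(1-\eta^2)\mathsf cx+2\eta\mathsf sv\big|^2 .
\]

\begin{theorem}\label{thm:contraction}
Under Assumption~\ref{assu} and condition \eqref{eq:condition}, any parallel coupling of two SGgHMC chains satisfies, almost surely,
\begin{equation}\label{eq:contraction}
\|z_n-z_n'\|_*\le r^n\|z_0-z_0'\|_*\qquad\text{for all }n\in\N .
\end{equation}
The factor $r$ is the spectral radius of the linear part of the transition for $b(x,\theta)=mx$, so it cannot be improved. It satisfies
\begin{equation}\label{eq:rbounds}
\frac{mT}{3\gamma}\le1-r\le\frac{2mT}\gamma .
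\end{equation}
If \eqref{eq:sector} only holds in expectation over $\theta$, with $g$ square integrable, then $\mathbb E\|z_n-z_n'\|_*^2\le r^{2n}\,\mathbb E\|z_0-z_0'\|_*^2$.
\end{theorem}

For $\eta>0$, $\|\cdot\|_*$ is a Euclidean norm, and all the associated Wasserstein distances are contracted by the factor $r$ under Assumption~\ref{assu}. For $\eta=0$ it is a multiple of $|x|$ and the two velocities agree after one transition, so \eqref{eq:contraction} holds for the standard norm. When $L\ge2m$, $\|(x,v)\|_*^2$ is equivalent to $|x|^2+\eta^2|v|^2/\gamma^2$ with universal constants.

\begin{remark}
For gradient fields with $L\ge2m$, condition \eqref{eq:condition} contains the three regimes of \cite[Theorem 12]{GLMM}. The second regime of that theorem also covers non-gradient fields with $u\cdot g\ge m|u|^2$ and $|g|\le L|u|$. Such fields satisfy Assumption~\ref{assu} with the constants $(m/2,2L^2/m)$. For them, Theorem~\ref{thm:contraction} gives $1-r\ge mT/(6\gamma)$ as soon as $\gamma\ge2L/\sqrt m$. The rate in \cite{GLMM} is $mT/(40\gamma)$, under $\gamma\ge7L^{3/2}/m$ and a further restriction on $T$.
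\end{remark}

\subsection{Metastability at low friction}

From now on the gradients are exact.

\begin{theorem}\label{thm:meta}
There are universal constants $c_0,\kappa_0>0$ with the following property. Let $L\ge\kappa_0m$, and let $\param$ satisfy $\delta^2L<4$ and
\[
\gamma\le c_0\sqrt L .
\]
Then there is $\varsigma>0$ such that, for every large enough $d$, one can find
\begin{itemize}
\item a potential $U\in\mathcal C^\infty(\R^d)$ with $mI_d\le\na^2U\le LI_d$ and $\na U(0)=0$,
\item two sets $\mathcal A^0,\mathcal A^1\subset\R^{2d}$ at distance at least $1$ from each other,
\item two points $z^0,z^1\in\R^{2d}$ of norm at most $d$,
\end{itemize}
such that, for $j\in\{0,1\}$, the gHMC chain started at $z^j$ satisfies
\[
\mathbb P\big(z_n\in\mathcal A^j\text{ for all }n\le e^{d^\varsigma}\big)\ge1-e^{-d^\varsigma}.
\]
\end{theorem}

Thus the laws of the two chains remain almost mutually singular for $e^{d^\varsigma}$ transitions. The condition $\delta^2L<4$ is simply the stability of the Verlet integrator.

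\subsection{The optimal dimension-free rate}

Let $\rho_*(\param)$ be the supremum of the $\rho>0$ for which there is a constant $C=C(\param,m,L,\rho)$ such that, for all $d$ and all $U\in\mathcal C^2(\R^d)$ with $mI_d\le\na^2U\le LI_d$, the chain has an invariant law $\tilde\mu\in\mathcal P_2$ and
\begin{equation}\label{eq:defrho}
\mathcal W_2(\nu P^n,\tilde\mu)\le Cd^Ce^{-\rho Kn}\,\mathcal W_2(\nu,\tilde\mu)\qquad\text{for all }\nu\in\mathcal P_2,\ n\in\N .
\end{equation}
If there is no such $\rho$, set $\rho_*(\param)=0$. This is a rate per gradient evaluation. The definition involves no particular coupling or norm, and it tolerates any prefactor polynomial in $d$.

\begin{corollary}\label{cor:rate}
\begin{enumerate}
\item Under \eqref{eq:condition}, $\rho_*(\param)=-\ln(r)/K$.
\item Under the conditions of Theorem~\ref{thm:meta}, $\rho_*(\param)=0$.
\item If $L\ge\kappa_0m$ then, for all $\delta\in(0,L^{-1/2}]$,
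\[
\frac16\,\frac{\delta m}{\sqrt L}\ \le\ \sup_{K,\eta}\rho_*(\delta,K,\eta)\ \le\ \frac4{c_0}\,\frac{\delta m}{\sqrt L}.
\]
\end{enumerate}
\end{corollary}

\begin{remark}
We do not compute $c_0$ and $\kappa_0$, nor locate the transition between the two regimes more precisely than up to a constant. In Theorem~\ref{thm:meta} the parameters are fixed before $d$ is taken large, and $\varsigma$ depends on them. The theorem therefore leaves room for acceleration with a step size that shrinks with $d$, and for estimates with an additive bias term. It does not concern Metropolis-adjusted chains, for which accelerated bounds with dimension-dependent step sizes are proven in \cite{BR2,Ob}.
\end{remark}

\appendix

\section{Proof of the contraction}\label{sec:proofA}

Throughout the appendix, $a=\eta^2=1-\gamma T$. We expand the difference of the two chains on the slow and fast modes of the Gaussian chain, by the classical variation of constants, and then find a time-dependent quadratic form that no Verlet step increases.

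\begin{proof}[Proof of Theorem~\ref{thm:contraction}]
\textbf{The Gaussian chain.} Since $(1+a)^2\le1+3a$, condition \eqref{eq:condition} implies
\begin{equation}\label{eq:cond2}
(L-m)T^2+(1+a)^2mT^2\le(1-a)^2 .
\end{equation}
In particular $T\sqrt m\le1$, so $T\sqrt m\le K\varphi\le\pi/3$ and $0<\mathsf s\le T$. Also $\sin(K\varphi)\le K\sin\varphi\le T\sqrt m$, whence
\[
\mathsf d^2=(1-a)^2-(1+a)^2\sin^2(K\varphi)\ge(1-a)^2-(1+a)^2mT^2\ge(L-m)T^2 .
\]
Thus $W:=\mathsf d/\mathsf s$ satisfies $W^2\ge L-m$. If $L\ge2m$, the same inequalities give $(1-a)^2/5\le\mathsf d^2\le(1-a)^2$. As $\mathsf s\ge T/2$, this yields the norm equivalence announced after the theorem.

For the force $-mx$, $K$ Verlet steps act as a matrix of determinant $1$ with first row $(\mathsf c,\mathsf s)$ and diagonal $(\mathsf c,\mathsf c)$. Followed by $v\mapsto av$, they give a matrix of trace $(1+a)\mathsf c$ and determinant $a$. Its eigenvalues $r_\pm=((1+a)\mathsf c\pm\mathsf d)/2$ are also those of the linear part of a transition. They satisfy $0\le r_-<r_+=r\le\mathsf c$, since $\mathsf c\ge(r_++r_-)/2$ and the characteristic polynomial equals $a(1-\mathsf c^2)\ge0$ at $\mathsf c$. The eigenvectors are $(1,-p_\pm)$ with $p_\pm=(\mathsf c-r_\pm)/\mathsf s\ge0$. The bounds \eqref{eq:rbounds} follow from
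\[
(1-r)(1-r_-)=(1+a)(1-\mathsf c),\qquad a\le r_-\le\eta,\qquad \frac{mT^2}3\le1-\mathsf c\le K^2(1-\cos\varphi)=\frac{mT^2}2 .
\]
For later use, note that \eqref{eq:rbounds} only requires $\gamma\ge(1+a)\sqrt m$.

\medskip\noindent\textbf{Slow and fast modes.} View a Verlet trajectory as a polygonal path on $[0,T]$, whose velocity jumps at the middle of each step. Let $\phi$ and $\chi$ be the scalar trajectories for the force $-mx$ started from $(1,-p_+)$ and $(1,-p_-)$. Each step is a rotation of angle $\varphi$, up to a rescaling of the axes. Since $K\varphi\le\pi/3$ and $p_\pm\ge0$, both velocities stay non-positive. Hence $\phi$ decreases from $1$ to $r_+>0$, $\chi$ decreases from $1$ to $r_-\ge0$, and $\phi$ is concave. The Wronskian $\dot\phi\chi-\phi\dot\chi$ is constant, equal to $p_--p_+=W$. Therefore $h=\chi/\phi$ satisfies $\dot h=-W/\phi^2$.

During the $K$ Verlet steps of a transition, write the difference of the two chains as
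\[
\alpha\,(\phi,\dot\phi)+\beta\,(\chi,\dot\chi),\qquad\alpha,\beta\in\R^d,\qquad\text{and set}\qquad Q=|\alpha|^2+h^2|\beta|^2 .
\]

\medskip\noindent\textbf{One Verlet step.} Use the indices $0$ and $1$ for values at the beginning and the end of a step, and no index for $\phi,\chi,h$ at its middle. The coefficients $\alpha,\beta$ only change at the middle. There the positions differ by $u=\phi(\alpha_0+h\beta_0)$ and the gradients by $mu+e$, where \eqref{eq:sector} reads $|e|^2\le(L-m)\,u\cdot e$. With $F=\delta\phi e/W$, we have $\alpha_1=\alpha_0-hF$ and $\beta_1=\beta_0+F$. Hence
\begin{align*}
Q_1-Q_0&=-\frac{2h}\phi\,u\cdot F+(h^2+h_1^2)\big(2\beta_0\cdot F+|F|^2\big)-(h_0^2-h_1^2)|\beta_0|^2\\
&\le-\frac{2h}\phi\,u\cdot F+\frac{(h^2+h_1^2)(h^2+h_0^2)}{h_0^2-h_1^2}\,|F|^2,
\end{align*}
by maximizing over $\beta_0$. Monotonicity and concavity give
\[
h^2+h_1^2\le h(h_0+h_1),\qquad h\le h_0=\frac{\chi_0\phi_0}{\phi_0^2}\le\frac1{\phi^2},\qquad h_0-h_1=\frac{\delta W}{2\phi}\Big(\frac1{\phi_0}+\frac1{\phi_1}\Big)\ge\frac{\delta W}{\phi^2}.
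\]
The coefficient of $|F|^2$ is thus at most $2h/(\delta W\phi^2)$, and
\begin{equation}\label{eq:onestep}
Q_1-Q_0\le-\frac{2\delta h}W\Big(u\cdot e-\frac{|e|^2}{W^2}\Big).
\end{equation}
The right-hand side is non-positive because $W^2\ge L-m$. If \eqref{eq:sector} holds in expectation, its conditional expectation given the past is non-positive.

\medskip\noindent\textbf{Conclusion.} The two randomizations between consecutive trajectories multiply the velocity difference by $a$. The next trajectory therefore starts with coefficients $(r_+\alpha,r_-\beta)$. Since $h(0)=1$ and $h(T)=r_-/r_+$, this multiplies $Q$ exactly by $r^2$. Finally, if $z_n-z_n'=(x,v)$, the following trajectory starts from the difference $(x,\eta v)$, for which
\[
\alpha+\beta=x,\qquad\alpha-\beta=\frac{(1-a)\mathsf cx+2\eta\mathsf sv}{\mathsf d}.
\]
Its initial value of $Q$ is thus $\|z_n-z_n'\|_*^2/2$, which completes the proof.
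\end{proof}

\section{Proofs at low friction}\label{sec:proofB}

Theorem~\ref{thm:meta} will be deduced by scaling from the following statement.

\begin{proposition}\label{prop:normalized}
There is a universal $\eps\in(0,1)$ such that, whenever $T\le\eps^2$ and $\gamma\le\eps^2$, the conclusion of Theorem~\ref{thm:meta} holds with $m=1/20$ and $L=17$. Moreover $|z^j|=o(d)$ and $\operatorname{dist}(\mathcal A^0,\mathcal A^1)\to\infty$ as $d\to\infty$.
\end{proposition}

We assume $T,\gamma\le\eps^2$, with $\eps$ small, until this is proven. Sections~\ref{sec:osc}--\ref{sec:cascade} study a deterministic recursion that describes a tree with infinite branching. \emph{In these three sections, $O(\cdot)$, $o(\cdot)$ and the constants $C,c$ refer to $\eps\to0$. They are uniform in $\delta,K,\eta$, and depend only on the number $M$ when one is specified.} Sections~\ref{sec:potential}--\ref{sec:root} pass to a finite tree. Up to Section~\ref{sec:root}, the letter $r$ denotes a time lag $t-s\ge0$.

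\subsection{Oscillators and balanced pairs}\label{sec:osc}

Label the Verlet steps by their starting times $t\in\delta\Z$, and write $\int\dd t$ for $\delta\sum_t$. Let $(x_t,v_t)$ be the state at the start of step $t$, so that the force is evaluated at $q_t=x_t+\delta v_t/2$. Just before step $nT$, two randomizations combine into $v\leftarrow av+\sqrt{1-a^2}\,G_n$.

For $\omega\in[1/4,4]$ set
\[
\lambda(\omega)=\frac4{\delta^2}\sin^2\frac{\omega\delta}2,\qquad\psi(\omega)=\frac2\delta\tan\frac{\omega\delta}2=\omega+\frac{\omega^3\delta^2}{12}+O(\delta^4).
\]
An \emph{oscillator of frequency $\omega$ driven by $f$} is the one-dimensional chain with force $-\lambda(\omega)q_t+f_t$. It is \emph{noiseless} if the $G_n$ are replaced by $0$. In the variable $\zeta=v+i\psi(\omega)x$, step $t$ reads
\begin{equation}\label{eq:zeta}
\zeta\mapsto e^{i\omega\delta}\zeta+\delta\varkappa f_t,\qquad q_t=\frac{\Im(\varkappa\zeta_t)}{\psi(\omega)},\qquad\varkappa=1+\frac{i\delta\psi(\omega)}2 .
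\end{equation}
In the noiseless case, damping changes $\zeta$ by at most $\gamma T|\zeta|$ once per period $T$. This gives a \emph{slow variation property}: on an interval of length at most $2\eps^{-1/2}$ where $|f|\le M\eps Z$ and where $|\zeta|\le Z$ at some time, $e^{-i\omega t}\zeta_t$ varies by $O(\sqrt\eps Z)$.

A kernel acts by $Rf(t)=\int R(t,s)f_s\dd s$, and $R^*$ is its transpose. A \emph{pair} $X=(R,\Gamma)$ consists of two real kernels, invariant under $(t,s)\mapsto(t+T,s+T)$, with $R(t,s)=0$ for $t\le s$ and $\Gamma$ symmetric. It is determined by its values for $t\ge s$, and we write $|X|=|R|+|\Gamma|$. The pair is \emph{balanced} if $\Gamma(t,t)$ is constant and
\begin{equation}\label{eq:balance}
\big(\Gamma-\tfrac\delta2R\big)(t,s+\delta)=\big(\Gamma+\tfrac\delta2R\big)(t,s)\qquad\text{for all }s<t .
\end{equation}
This is a discrete fluctuation-dissipation relation.

Let $X^\omega=(R^\omega,\Gamma^\omega)$, where $q=R^\omega f$ is the response of the noiseless oscillator and $\Gamma^\omega$ is the stationary covariance of $q$ for the undriven noisy one. Under the stationary law, $\zeta$ is a standard Gaussian vector of $\R^2$. Without friction ($a=1$), this pair becomes
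\[
X^\omega_\circ=\lambda(\omega)^{-1}\big(\psi(\omega)\sin\omega r,\ \cos\omega r\big).
\]
Fix a smooth probability density $p$ on $\R$, positive on $(2,4)$ and zero elsewhere. Let $\bar X=(\bar R,\bar\Gamma)$ and $\bar X_\circ$ be the averages of $X^\omega$ and $X^\omega_\circ$ over $\omega\sim p$.

\begin{lemma}\label{lem:free}
\begin{enumerate}
\item The pairs $X^\omega$, $X^\omega_\circ$, $\bar X$, $\bar X_\circ$ are balanced. The variables $G_n$ have the same effect on $q$ as the force
\[
\xi=\frac1\delta\sqrt{\frac{1-a}{1+a}}\sum_nG_n\big(\mathbf 1_{nT-\delta}+\mathbf 1_{nT}\big).
\]
\item We have $|X^\omega-X^\omega_\circ|\le C\gamma(1+r)$, $|X^\omega|\le Ce^{-\gamma r/2}$, $|\partial_\omega X^\omega|\le C(1+r)e^{-\gamma r/2}$ and $|\bar X|+|\bar X_\circ|\le C(1+r)^{-5}$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Fix $s<t$. Let $a'\in\{a,1\}$ be the damping applied between steps $s$ and $s+\delta$, and let $\mathsf l$ be the linear form giving the conditional mean of $q_t$ from $(x_{s+\delta},v_{s+\delta})$. With $\psi=\psi(\omega)$,
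\begin{align*}
\Gamma^\omega(t,s+\delta)&=\mathsf l(\psi^{-2},\delta/2),&\Gamma^\omega(t,s)&=\mathsf l(\psi^{-2},-a'\delta/2),\\
R^\omega(t,s+\delta)&=\mathsf l(-\delta/2,1),&R^\omega(t,s)&=\mathsf l(\delta/2,a').
\end{align*}
This gives \eqref{eq:balance}, also when $a=1$, and $\Gamma^\omega(t,t)=1/\lambda(\omega)$. Balance is a linear condition, so it passes to averages. We also get $(1+a')\mathsf l(0,1)=R^\omega(t,s)+R^\omega(t,s+\delta)$, which is the claim on $\xi$.

2. The first bound follows from \eqref{eq:zeta}. Let $\mathsf M$ be the rotation of angle $\omega T$ followed by $\operatorname{diag}(1-\gamma T,1)$. Both kernels have the form $\mathsf u\cdot\mathsf M^n\mathsf u'$, where $|nT-r|\le2T$ and the vectors $\mathsf u,\mathsf u'$ have bounded $\omega$-derivatives of each order. The matrix $T^{-1}\log\mathsf M$ is analytic in $(\omega,\gamma,T)$ near $[1/4,4]\times\{(0,0)\}$, with eigenvalues $\pm i\omega$ at $\gamma=0$. Hence $\mathsf M$ has eigenvalues $\sqrt a\,e^{\pm i\tilde\omega T}$, where $\tilde\omega$ and the spectral projections are analytic and $\partial_\omega\tilde\omega=1+o(1)$. This proves the second and third bounds. Five integrations by parts in $\omega$ prove the last one.
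\end{proof}

\subsection{An oscillator coupled to a bath}

A \emph{bath} is a pair $y=(\Sigma,D)$ with finite norm $\|y\|=\sup(1+r)^4|y(t,s)|$. One should think of $\Sigma$ as a memory kernel and of $D$ as the covariance of a noise, but no positivity is required. Balanced baths form a closed subspace, and we let $e(y)$ be the distance from $y$ to it. With $\Av$ denoting the average in $t$ over a period, define the bounded linear forms
\[
\mathsf g_\omega(y)=\Av\int\Sigma(t,s)\sin\omega(t-s)\dd s,\qquad\mathsf n(y)=\frac{\psi(1)}2\Av\int D(t,s)\cos(t-s)\dd s .
\]
They satisfy
\begin{equation}\label{eq:gn}
|\mathsf g_1(y)-\mathsf n(y)|\le Ce(y).
\end{equation}
Indeed, let $y$ be balanced. Average its kernels at fixed lag $r$, and extend them to $\delta\Z$ as an odd function $\tilde\Sigma$ and an even function $\tilde D$. Then $\tilde D(r)-\tilde D(r+\delta)=\frac\delta2(\tilde\Sigma(r)+\tilde\Sigma(r+\delta))$ on all of $\delta\Z$. Summing against $e^{-ir}$ gives $\mathsf g_1(y)=\mathsf n(y)$.

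Set also
\[
S(t)=\int\Sigma(t,s)e^{-i\omega(t-s)}\dd s,\qquad\sigma_\omega=\frac{\Av S}{2i\omega},\qquad\text{so that}\quad\Re\sigma_\omega=-\frac{\mathsf g_\omega(y)}{2\omega}.
\]
Fix $\ell\in T\N$ with $|\ell-8\pi|\le T$. The next averaging lemma shows that $\mathsf g_\omega$ measures the friction exerted by the bath.

\begin{lemma}\label{lem:averaging}
Let $\|y\|\le M$ and $Z>0$. Consider a noiseless oscillator of frequency $\omega\in\{1/4,1\}$ driven by $f$, with $|\zeta_{t_0}|\le Z$. Let $h$ be a path with $|h_s|\le MZ(1+|s-t_0|)^2$ for all $s<t_0+\ell$, and assume that on $[t_0-\eps^{-1/2},t_0+\ell)$
\[
|f|\le M\eps Z,\qquad|h-q|\le\eps Z,\qquad|f-\eps\Sigma h|\le\eps^2Z .
\]
Then $\zeta_{t_0+\ell}=e^{(i\omega+\eps\sigma_\omega)\ell}\zeta_{t_0}+o(\eps Z)$.
\end{lemma}

\begin{proof}
By slow variation, $h_s=\omega^{-1}\Im(e^{i\omega(s-t_0)}\zeta_{t_0})+O(\sqrt\eps Z)$ on the interval. For $t\in[t_0,t_0+\ell)$, times before the interval contribute $O(\sqrt\eps Z)$ to $\Sigma h(t)$. Hence
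\[
f_t=\frac\eps\omega\Im\big(S(t)e^{i\omega(t-t_0)}\zeta_{t_0}\big)+o(\eps Z).
\]
Summing \eqref{eq:zeta}, and using $\gamma,\delta\le\eps^2$, we get
\[
e^{-i\omega\ell}\zeta_{t_0+\ell}=\zeta_{t_0}+\frac\eps{2i\omega}\int_{[t_0,t_0+\ell)}\Big(S(t)\zeta_{t_0}-\overline{S(t)\zeta_{t_0}}\,e^{-2i\omega(t-t_0)}\Big)\dd t+o(\eps Z).
\]
Since $S$ is bounded and $T$-periodic, the first term of the integral contributes $\eps\ell\sigma_\omega\zeta_{t_0}$ and the second $O(\eps TZ)$.
\end{proof}

Let $\mathcal D_M=\{y:\|y\|<M,\ \mathsf g_1(y)>1/M\}$. For $y\in\mathcal D_M$, let $R$ be the response to $f$ of a noiseless oscillator of frequency $1$ driven by $\eps\Sigma q+f$. Thus $R=R^1+\eps R^1\Sigma R=R^1+\eps R\Sigma R^1$. With $D_\xi$ the covariance of $\xi$, set
\[
X(y)=(R,\Gamma),\qquad\Gamma=R(D_\xi+\eps D)R^*,\qquad\tau(y)=\frac{\mathsf n(y)}{\mathsf g_1(y)} .
\]
The number $\tau(y)$ is an effective temperature: we compare $X(y)$ with
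\[
X_\circ(\tau)=\lambda(1)^{-1}\big(\psi(1)\sin r,\ \tau\cos r\big).
\]

\begin{lemma}\label{lem:weak}
Let $y\in\mathcal D_M$.
\begin{enumerate}
\item We have $|R|\le C(1+\eps r)^{-2}$. The entries of $X(y)$, and their first two derivatives in $y$ along any unit vector, are bounded by $C$.
\item For $r\le\eps^{-1/2}$, $X(y)=X_\circ(\tau(y))+o(1)$.
\item If $y$ is balanced, so is $X(y)$.
\end{enumerate}
\end{lemma}

\begin{proof}
1. Let $\zeta$ be the response to the impulse $f=\delta^{-1}\mathbf 1_s$. By Gr\"onwall's lemma, $\zeta_t=e^{i(t-s)}+O(\sqrt\eps)$ for $0<t-s\le2\eps^{-1/2}$. Let $w(r)=(1+\eps r/(8M))^{-2}$. We show by induction on $t$ that $|\zeta_t|\le2w(t-s)$. For $t-s>2\eps^{-1/2}$, take $t_0=t-\ell$ and $Z=2w(t_0-s)$. The induction hypothesis gives $|q_u|\le CZ(1+\eps|u-t_0|)^2$ for $u<t$. So Lemma~\ref{lem:averaging} applies with $h=q$, and
\[
|\zeta_t|\le\big(e^{-\eps\ell/(2M)}+o(\eps)\big)Z\le w(\ell)Z\le2w(t-s).
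\]
This proves the bound on $R$. The errors $o(\eps)$ of successive windows are damped geometrically with ratio $e^{-\eps\ell/(2M)}$, so we also get, uniformly in $r>0$,
\begin{equation}\label{eq:Rasymp}
R=\tilde R+o(1),\qquad\tilde R(t,s)=\mathbf 1_{s<t}\Im e^{(i+\eps\sigma_1)(t-s)} .
\end{equation}
The derivatives of $R$ along $(\Sigma',D')$ are $\eps R\Sigma'R$ and $2\eps^2R\Sigma'R\Sigma'R$. They are bounded by $Cw$, because $(1+\cdot)^{-4}*w\le Cw$ and $\eps\,w*w\le Cw$. For any two kernels $R',R''$ bounded by $Cw$, the entries of $\eps R'DR''^*$ are $O(\|y\|)$ and those of $R'D_\xi R''^*$ are $O(\gamma/\eps)=o(1)$. The bounds on $\Gamma$ and its derivatives follow.

2. The claim on $R$ follows from \eqref{eq:Rasymp}. Since $|R-\tilde R|\le\min(o(1),Cw)$, we have $\Gamma=\eps\tilde RD\tilde R^*+o(1)$. The function $\hat D(u)=\int D(u,u')e^{i(u-u')}\dd u'$ is bounded and $T$-periodic, and its average is $2\mathsf n(y)/\psi(1)$ by symmetry of $D$. For $u>0$,
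\[
(D\tilde R^*)(s-u,s)=\Im\big(e^{(i+\eps\sigma_1)u}\hat D(s-u)\big)+O\big(\eps+(1+u)^{-3}\big).
\]
Hence, for $r=t-s\le\eps^{-1/2}$,
\[
\Gamma(t,s)=\eps\int_{u>0}\Im\big(e^{ir}e^{(i+\eps\sigma_1)u}\big)\Im\big(e^{(i+\eps\sigma_1)u}\hat D(s-u)\big)\dd u+o(1).
\]
Replacing $\hat D$ by its average costs $O(T)$. Now use $2\Im z\Im z'=\Re(z\bar z'-zz')$. The term $zz'$ oscillates and contributes $O(\eps)$. The other gives $\mathsf n(y)\cos r\cdot\eps\int_{u>0}e^{-\eps\mathsf g_1(y)u}\dd u+o(1)=\tau(y)\cos r+o(1)$.

3. Let $J(t,s)=\mathbf 1_{s<t}+\frac12\mathbf 1_{s=t}$, and write $\equiv$ for equality up to a constant kernel. Thus $J^*\equiv-J$. Summing \eqref{eq:balance} in $s$ shows that a pair $(R,\Gamma)$ is balanced if and only if $\Gamma\equiv-RJ-J^*R^*$. Apply this to $X^1$ and to $y$, and let $s\to-\infty$. We find that $R^1\mathbf 1=1/\lambda(1)$ and that $\Sigma\mathbf 1$ is constant. The identity $R=R^1+\eps R\Sigma R^1$ then shows that $R\mathbf 1$ is constant.

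Let $E=I+\eps R\Sigma$, so that $R=ER^1$. The operators $R^1,\Sigma,R,E$ have summable kernels and preserve constant functions, so they are compatible with $\equiv$. In particular $\Gamma^1\equiv J(R^1)^*-R^1J$ and $D\equiv J\Sigma^*-\Sigma J$. As $\Gamma^1=R^1D_\xi(R^1)^*$,
\begin{align*}
\Gamma=E\Gamma^1E^*+\eps RDR^*&\equiv EJR^*-RJE^*+RJ(E-I)^*-(E-I)JR^*\\
&=JR^*-RJ\equiv-RJ-J^*R^* .\qedhere
\end{align*}
\end{proof}

\subsection{The cascade}\label{sec:cascade}

For a bounded pair $X=(R,\Gamma)$ define two baths by the following \emph{pointwise} products, for $t\ge s$:
\[
\Pi(X)=\big(2R\Gamma\bar\Gamma+\Gamma^2\bar R,\ \Gamma^2\bar\Gamma\big),\qquad\Pi'(X)=\tfrac14\big(R^2\bar R,\ R^2\bar\Gamma+2R\Gamma\bar R\big).
\]
The first one is the response and covariance of a product of three independent oscillators. The second measures the discretization error: multiplying the relations \eqref{eq:balance} for $X$, $X$ and $\bar X$ shows that
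\begin{equation}\label{eq:defect}
X\text{ balanced}\quad\Longrightarrow\quad\Pi(X)+\delta^2\Pi'(X)\text{ balanced}.
\end{equation}
The same holds for the maps $\Pi_\circ,\Pi'_\circ$ defined with $\bar X_\circ$ in place of $\bar X$.

Let $y_\circ(\tau)=\Pi_\circ(X_\circ(\tau))$. This is a polynomial in $\tau$ whose coefficients have norm $O(1)$. Since $X_\circ(1)=X^1_\circ$ is balanced, for bounded $\tau$,
\begin{equation}\label{eq:ecirc}
e(y_\circ(\tau))\le C\big(|\tau-1|+\delta^2\big).
\end{equation}
The kernels of $y_\circ(\tau)$ are averages, over $\omega'\sim p$, of sines and cosines of frequencies $\omega'-2$, $\omega'$ and $\omega'+2$. Only the first lies in $(0,2)$, and the corresponding terms are
\[
\frac1{4\lambda(1)^2\lambda(\omega')}\Big(\big[\tau^2\psi(\omega')-2\tau\psi(1)\big]\sin(\omega'-2)r,\ \ \tau^2\cos(\omega'-2)r\Big).
\]
All frequencies are smaller than $\pi/\delta$, so Fourier inversion gives, for $\omega\in\{1/4,1\}$,
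\begin{equation}\label{eq:exact}
\mathsf g_\omega(y_\circ(\tau))=k_\omega\tau^2\Big(\psi(2+\omega)-\frac{2\psi(1)}\tau\Big),\qquad\mathsf n(y_\circ(\tau))=k_1\tau^2\psi(1),
\end{equation}
where $k_\omega=\pi p(2+\omega)/(8\lambda(1)^2\lambda(2+\omega))\in[c,C]$.

We need to follow a signal of size $\delta^2$, which may be arbitrarily small compared with $\eps$. The second estimate of the next lemma makes this possible.

\begin{lemma}\label{lem:remainder}
For $y\in\mathcal D_M$, the remainder $\mathcal R(y)=\Pi(X(y))-y_\circ(\tau(y))$ satisfies
\[
\|\mathcal R(y)\|=o(1),\qquad e(\mathcal R(y))=o\big(e(y)+\delta^2\big).
\]
Likewise, $\mathcal R_0=\Pi(X^1)-y_\circ(1)$ satisfies $\|\mathcal R_0\|=o(1)$ and $e(\mathcal R_0)=o(\delta^2)$.
\end{lemma}

\begin{proof}
Lemma~\ref{lem:free} gives $\|\bar X-\bar X_\circ\|=o(1)$, and these two pairs decay one power faster than the norm requires. So, if two pairs $X,\tilde X$ are $O(1)$ and differ by $o(1)$ for $r\le\eps^{-1/2}$, then
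\[
\|\Pi(X)-\Pi_\circ(\tilde X)\|+\|\Pi'(X)-\Pi'_\circ(\tilde X)\|=o(1).
\]
If both are also balanced, \eqref{eq:defect} gives $e(\Pi(X)-\Pi_\circ(\tilde X))=o(\delta^2)$. This proves the claims on $\mathcal R_0$. With Lemma~\ref{lem:weak}, it proves $\|\mathcal R(y)\|=o(1)$. It also proves $e(\mathcal R(y))=o(\delta^2)$ for balanced $y$, because then $\tau(y)=1$.

These facts hold for every fixed $M$. Let $\iota=o(1)$ be a positive bound for $\|\mathcal R\|$ on $\mathcal D_{4M}$. By Lemma~\ref{lem:weak}, the second derivatives of $\mathcal R$ along unit vectors are $O(1)$ there. Taylor's formula with increment $\sqrt\iota$ shows that the first derivatives are $O(\sqrt\iota)$ on the convex set $\mathcal D_{2M}$. Thus $\mathcal R$ is $o(1)$-Lipschitz on $\mathcal D_{2M}$.

Let $y\in\mathcal D_M$. If $e(y)$ is below a small constant $c$, there is a balanced $\tilde y\in\mathcal D_{2M}$ with $\|y-\tilde y\|\le2e(y)$, and $e(\mathcal R(y))\le e(\mathcal R(\tilde y))+o(e(y))$. Otherwise $e(\mathcal R(y))\le\iota=o(e(y))$.
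\end{proof}

\begin{proposition}\label{prop:cascade}
There are universal $M,c>0$ such that the following holds for $\eps$ small enough. Set $X_0=X^1$ and define recursively $y_{k+1}=\Pi(X_k)$ and $X_{k+1}=X(y_{k+1})$. Write $y_k=(\Sigma_k,D_k)$ and $X_k=(R_k,\Gamma_k)$. There is an integer $H\ge2$ such that $y_k\in\mathcal D_M$ for $1\le k<H$, $\Gamma_k(t,t)\le4$ for $k<H$, and
\[
\|y_H\|\le M,\qquad\mathsf g_{1/4}(y_H)\le-c .
\]
\end{proposition}

\begin{proof}
Choose $M$ so that $\|y_\circ(\tau)\|\le M-1$ and $\mathsf n(y_\circ(\tau))\ge4/M$ for $\tau\in[1/3,3]$. Let $\beta_0=1$, $e_0=0$ and, for $k\ge1$, $\beta_k=\mathsf g_1(y_k)/\mathsf n(y_k)$ and $e_k=e(y_k)$. Set
\[
\beta_*=\frac{\psi(3)}{3\psi(1)}=1+\frac23\delta^2+O(\delta^4),\qquad u_k=\beta_k-\beta_* .
\]
Suppose that $\beta_k\in[1/3,3]$, and that $y_k\in\mathcal D_M$ if $k\ge1$. By Lemma~\ref{lem:remainder}, $y_{k+1}$ differs from $y_\circ(1/\beta_k)$ by a bath of norm $o(1)$, at distance $o(e_k+\delta^2)$ from the balanced ones. Then \eqref{eq:gn} and \eqref{eq:exact} give
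\[
\beta_{k+1}-1=\frac{(\mathsf g_1-\mathsf n)(y_{k+1})}{\mathsf n(y_{k+1})}=(1+o(1))(3\beta_*-2\beta_k-1)+o(e_k+\delta^2).
\]
Together with \eqref{eq:ecirc} this yields, for a universal $C_1$,
\[
u_{k+1}=-2u_k+o\big(|u_k|+e_k+\delta^2\big),\qquad e_{k+1}\le C_1\big(|u_k|+\delta^2\big)+o(e_k).
\]
The inequalities $\delta^2\le2|u_k|$ and $e_k\le3C_1|u_k|$ hold at $k=0$. If they hold at $k$ then, for $\eps$ below a universal threshold, $u_{k+1}/u_k\in[-2.1,-1.9]$ and they hold at $k+1$. Moreover, $y_{k+1}\in\mathcal D_M$ as soon as $\beta_{k+1}\in[1/3,3]$.

Thus $u_k$ alternates in sign and grows geometrically. Up to and including the first index $k_*$ with $u_{k_*}\ge1/4$, it stays in $[-2.1/4,\,2.1^2/4]$. So $\beta_k$ stays in $[1/3,3]$, and the induction does reach $k_*$. Lemma~\ref{lem:weak} gives $\Gamma_k(t,t)\le3+o(1)$. Take $H=k_*+1$. Since $\beta_{k_*}\ge5/4$, \eqref{eq:exact} gives
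\[
\mathsf g_{1/4}(y_H)=k_{1/4}\,\beta_{k_*}^{-2}\Big(\frac94-2\beta_{k_*}\Big)+o(1)\le-c .\qedhere
\]
\end{proof}

\subsection{The potential}\label{sec:potential}

From now on $\eps$ is a sufficiently small universal constant, the parameters $\param$ are fixed, and an integer $N$ tends to infinity. Constants in $O(\cdot)$ may depend on $\eps$ and $\param$, while $C$ and $c$ remain independent of both.

Let $\omega_i$ be the $i/N$-quantile of $p$. Consider a tree with root $o$ of height $H$. A node $\alpha$ of height $k\ge1$ has $3N$ children $\alpha ij$, with $1\le i\le N$ and $1\le j\le3$. The children $\alpha i1$ and $\alpha i2$ have height $k-1$ and frequency $1$. The child $\alpha i3$, called auxiliary, has height $0$ and frequency $\omega_i$. Nodes of height $0$ have no children. The root has frequency $1/4$. There are at most $(4N)^H$ nodes. Each carries one coordinate $q_\alpha$, and we write $\omega_\alpha$ for its frequency.

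Let $\chi$ be a smooth odd function with $\chi(x)=x$ on $[-1,1]$, $|\chi|\le2$, $|\chi'|\le1$ and $\chi''$ bounded. Write $\chi_A=A\chi(\cdot/A)$. With $A=N^{1/8}$ and $A'=N^{1/16}$, set
\[
\Psi(x,x')=\chi_A(x)\chi_A(x')-\chi_{A'}(x)\chi_{A'}(x'),\qquad B_\alpha=\frac1{\sqrt N}\sum_{i=1}^Nq_{\alpha i1}q_{\alpha i2}q_{\alpha i3},
\]
with $B_\alpha=0$ at height $0$, and
\[
V(q)=\sqrt\eps\Big(\Psi(q_o,B_o)+\sum_{\alpha\ne o}q_\alpha B_\alpha\Big),\qquad U_0(q)=\frac12\sum_\alpha\lambda(\omega_\alpha)q_\alpha^2 .
\]
We will run the dynamics with the potential $U_0-V$ and show that it stays in the symmetric convex set
\[
\Omega=\Big\{q:\ |q_\alpha|\le A\text{ for all }\alpha\ne o,\quad\frac1N\sum_{i,j}q_{\alpha ij}^4\le101\text{ for all }\alpha\text{ of height}\ge1\Big\}.
\]

\begin{lemma}\label{lem:extension}
There is an even $\mathcal C^1$ function $\tilde V$ on the whole space, with $C\sqrt\eps$-Lipschitz gradient, such that $\na\tilde V=\na V$ on $\Omega$.
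\end{lemma}

\begin{proof}
On $\Omega$ we have $|\na B_\alpha|^2\le101$ and $|\na^2B_\alpha|\le2N^{-3/8}$ in operator norm. Moreover $|\na\Psi|\le CA$ and $|\na^2\Psi|\le C$. So each term of $V$ has Hessian bounded by $C\sqrt\eps$. Each coordinate appears in at most two terms, hence $|\na^2V|\le\Theta:=C\sqrt\eps$ on $\Omega$.

We use the theorem of Wells \cite{Wells}, see also \cite[Section 3]{ALM}. It states that if a function $F$ and a vector field $F'$ on a subset of a Hilbert space satisfy, for all $q,q'$ in that subset,
\[
F(q')-F(q)-\tfrac12\big(F'(q)+F'(q')\big)\cdot(q'-q)\le\frac{\Theta'}4|q-q'|^2-\frac1{4\Theta'}|F'(q)-F'(q')|^2,
\]
then $F$ has a $\mathcal C^1$ extension whose gradient extends $F'$ and is $\Theta'$-Lipschitz. For $(V,\na V)$ on the convex set $\Omega$, the left-hand side is at most $\Theta|q-q'|^2/4$, so $\Theta'=2\Theta$ works. Since $V$ is even, we may take the even part of the extension.
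\end{proof}

\subsection{Linear response in the finite tree}\label{sec:response}

Let $t_k=kNT$ and $I_k=[t_k,t_{\max}]$, with $t_{\max}$ chosen below. To prepare a suitable initial state, we hold each node of height $k$ at $(x,v)=(0,0)$ up to time $t_k$. From then on it follows the dynamics with potential $U_0-V$. Below, $\|\cdot\|_k$ is the supremum norm on $I_k$.

For $\alpha\ne o$ of height $k$ and $f$ supported in $I_{k+1}$, let $q_\alpha[f]$ be the path of $\alpha$ when its subtree is detached and $\alpha$ receives the additional force $f$. For $\alpha$ of height $k\ge1$ and $h$ supported in $I_k$, let $B_\alpha[h]$ be the path of $B_\alpha$ when the subtrees of its children are detached and the children receive the forces
\begin{equation}\label{eq:childforce}
f_{ij}=\sqrt{\eps/N}\,h\,\pi_{ij},\qquad\pi_{ij}=\prod_{j'\ne j}q_{\alpha ij'} .
\end{equation}
All these paths use the same noise. They are defined by explicit recursions, and their value at time $t$ depends only on the input before $t$. In the full system, the input of $B_\alpha$ is $h=q_\alpha$ for $\alpha\ne o$, and $h=\partial_2\Psi(q_o,B_o)$ for the root.

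\medskip\noindent\textbf{Reference processes.} Extend the noise to negative times, and let $\xi_\alpha$ be the force of Lemma~\ref{lem:free} for node $\alpha$. Let $R_\alpha=R^{\omega_\alpha}$ at height $0$, and $R_\alpha=R_k$ at height $k\in[1,H)$. Define, from the leaves up and for $\alpha\neq o$,
\[
\bar q_\alpha=R_\alpha\big(\xi_\alpha+\sqrt\eps\bar B_\alpha\big),
\]
where $\bar B_\alpha$ and $\bar\pi_{ij}$ stand for $B_\alpha$ and $\pi_{ij}$ evaluated at $\bar q$. At height $k$, let $\hat q_\alpha$ be given by the same formula, keeping in $\xi_\alpha$ only the terms with $nT>t_k$ and restricting $\bar B_\alpha$ to $t\ge t_k$. For $\alpha$ of height $k\ge1$, let
\[
\Sigma_\alpha(t,s)=\frac1N\sum_{i,j}\bar\pi_{ij}(t)R_{\alpha ij}(t,s)\bar\pi_{ij}(s).
\]

We have $R_\alpha=O((1+r)^{-2})$. By the bound on $\partial_\omega X^\omega$, the average of the $X^{\omega_i}$ is $\bar X+O(N^{-1}(1+r)^{-2})$. The $\bar q_\alpha$ are centered, and distinct subtrees are independent. By induction, the covariance of $\bar B_\alpha$ at height $k$ is therefore $D_k+O(1/N)$, and that of a non-auxiliary $\bar q_\alpha$ is $\Gamma_k+O(1/N)$.

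Moreover, $\bar q_\alpha(t)$ is a Gaussian variable plus $N^{-1/2}$ times a sum of $N$ independent centered terms. In the same induction these terms have bounded fourth moments, so $\mathbb E\bar q_\alpha(t)^4\le3(\mathbb E\bar q_\alpha(t)^2)^2+O(1/N)$. It follows that
\[
\mathbb E\,\Sigma_\alpha=\Sigma_k+O\big(N^{-1}(1+r)^{-2}\big),\qquad\mathbb E\,\frac1N\sum_{i,j}\bar q_{\alpha ij}(t)^4\le99+O(1/N).
\]

All these variables lie in a Gaussian chaos of degree at most some $n=n(H)$. Their moments are thus comparable, and any such variable $Y$ satisfies $\mathbb P(|Y|>\Lambda\|Y\|_{L^2})\le\exp(-c_n\Lambda^{2/n})$ for $\Lambda\ge2$ \cite[Theorems 5.10 and 6.7]{Janson}. By independence over $i$, the two averages above have standard deviations $O(N^{-1/2}(1+r)^{-2})$ and $O(N^{-1/2})$. By the decay of $R_\alpha$, $\bar q_\alpha(t)-\hat q_\alpha(t)$ is $O(1/N)$ in $L^2$ for $t\ge t_{k+1}$.

\medskip\noindent\textbf{The good event.} Let $\Lambda=N^\vartheta$, with $\vartheta>0$ small. Let $\mathcal G$ be the event that the following bounds hold for all $s\le t$ in $[0,t_{\max}]$ and all nodes $\alpha$, of height $k$, for which they make sense.
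\begin{itemize}
\item[(G1)] $|\bar q_\alpha|,|\hat q_\alpha|,|\bar B_\alpha|\le\Lambda$ and $\|\bar q_\alpha-\hat q_\alpha\|_{k+1}\le\Lambda/N$.
\item[(G2)] $|\Sigma_\alpha-\Sigma_k|\le\Lambda N^{-1/2}(1+r)^{-2}$ and $N^{-1}\sum_{i,j}\bar q_{\alpha ij}^4\le100$.
\item[(G3)] $|\sum_iY_i|\le\Lambda(\sum_iY_i^2)^{1/2}$, where $Y_i=\prod_jq_{\alpha ij}[0](t)-\prod_j\bar q_{\alpha ij}(t)$.
\item[(G4)] The scalar Gaussian variables used in \eqref{eq:refresh} are bounded by $\Lambda$. So is, at every stage of every transition, the amplitude $\zeta^{\rm free}$ of an undriven oscillator of frequency $1/4$ that uses the noise of the root and starts from $0$ between the two randomizations at time $t_H$.
\end{itemize}
The $Y_i$ are independent. They are also symmetric, as is seen by changing the sign of the noise of $\alpha i3$. Hoeffding's inequality, conditionally on the $|Y_i|$, shows that each instance of (G3) fails with probability at most $2e^{-\Lambda^2/2}$. With the chaos bound, we find $\varsigma'>0$ such that each single inequality in the list fails with probability at most $\exp(-N^{2\varsigma'})$, for $N$ large. Take $t_{\max}=t_H+T\lceil\exp(N^{\varsigma'})\rceil$. A union bound gives
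\begin{equation}\label{eq:good}
\mathbb P(\mathcal G)\ge1-\exp(-N^{\varsigma'}).
\end{equation}

The next argument is deterministic. We write $x\prec x'$ if $|x|\le\Lambda^{n}x'$ for large $N$, with an exponent $n$ that depends only on $H$. Finitely many such exponents occur, and we fix $\vartheta$ so that $\Lambda^n\le N^{1/100}$ for all of them.

\begin{lemma}\label{lem:response}
On $\mathcal G$, the following holds for every node $\alpha$, where $k$ is its height.
\begin{enumerate}
\item If $\alpha\ne o$ and $\|f\|_{k+1},\|f'\|_{k+1}\le1$, then $\|q_\alpha[f]\|_k\le2\Lambda$, $\|q_\alpha[0]-\bar q_\alpha\|_{k+1}\prec N^{-1/4}$, and
\[
\|q_\alpha[f]-q_\alpha[f']-R_\alpha(f-f')\|_{k+1}\prec N^{-1/4}\|f-f'\|_{k+1}.
\]
\item If $k\ge1$ and $\|h\|_k,\|h'\|_k\le N^{1/4}$, then $\|B_\alpha[0]-\bar B_\alpha\|_k\prec N^{-1/4}$ and
\[
\|B_\alpha[h]-B_\alpha[h']-\sqrt\eps\,\Sigma_k(h-h')\|_k\prec N^{-1/4}\|h-h'\|_k .
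\]
Moreover, with the input $h$, $\|f_{ij}\|_k+\|q_{\alpha ij}-\bar q_{\alpha ij}\|_k\prec N^{-1/4}$ for all $i,j$.
\end{enumerate}
\end{lemma}

\begin{proof}
At height $0$, $q_\alpha[f]=\hat q_\alpha+R_\alpha f$, and the first point follows from (G1). We proceed by induction on the height.

\emph{The first point for the children implies the second for $\alpha$.} All norms are taken on $I_k$. As long as the forces \eqref{eq:childforce} are bounded by $1$, the children are bounded by $2\Lambda$ at the next step, so the next forces are $\prec N^{-1/4}$. By induction on time, $\|f_{ij}\|\prec N^{-1/4}$. Hence $\|q_{\alpha ij}-\bar q_{\alpha ij}\|$ and $\|\pi_{ij}-\bar\pi_{ij}\|$ are $\prec N^{-1/4}$. In particular $Y_i\prec N^{-1/4}$, and (G3) gives the bound on $B_\alpha[0]-\bar B_\alpha$.

Denote by $\Delta$ the differences between the inputs $h$ and $h'$. We have
\[
\Delta f_{ij}=\sqrt{\eps/N}\,(\pi_{ij}\Delta h+h'\Delta\pi_{ij}),\qquad\|\Delta\pi_{ij}\|\prec\max_{j'}\|\Delta f_{ij'}\| .
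\]
Since $\|h'\|N^{-1/2}\le N^{-1/4}$, the second term can be absorbed, and $\|\Delta f_{ij}\|\prec N^{-1/2}\|\Delta h\|$. Up to errors $\prec N^{-3/4}\|\Delta h\|$, we then get successively
\[
\Delta f_{ij}\simeq\sqrt{\tfrac\eps N}\,\bar\pi_{ij}\Delta h,\qquad\Delta q_{\alpha ij}\simeq\sqrt{\tfrac\eps N}\,R_{\alpha ij}(\bar\pi_{ij}\Delta h),\qquad\Delta\prod_jq_{\alpha ij}\simeq\sum_j\bar\pi_{ij}\Delta q_{\alpha ij}.
\]
Summing over $i$ and dividing by $\sqrt N$ gives $\|\Delta B_\alpha-\sqrt\eps\,\Sigma_\alpha\Delta h\|\prec N^{-1/4}\|\Delta h\|$. We conclude with (G2).

\emph{The second point implies the first for $\alpha\ne o$.} Let $E[h]=B_\alpha[h]-\bar B_\alpha-\sqrt\eps\,\Sigma_kh$ on $I_k$, and $E[h]=0$ earlier. Both $\|E[0]\|_k$ and the Lipschitz constant of $E$ on $\{\|h\|_k\le N^{1/4}\}$ are $\prec N^{-1/4}$. By the definition of $R_k$, the path $q=q_\alpha[f]$ solves
\[
q=\hat q_\alpha+R_k\big(f+\sqrt\eps E[q]\big),
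\]
and $R_k$ has norm $O(1)$ on bounded paths. By induction on time, $|q|\le2\Lambda$. Taking $f=0$ and using (G1) gives the second claim. Subtracting the equations for $f$ and $f'$ gives first $\|\Delta q\|_k=O(\|\Delta f\|_{k+1})$, and then the third claim.
\end{proof}

\subsection{The two states of the root}\label{sec:root}

\begin{proof}[Proof of Proposition~\ref{prop:normalized}]
Release the root between the two randomizations at time $t_H$, with velocity $0$ and position $jA/2$, where $j\in\{0,1\}$. From that moment the system is a gHMC chain with potential $U_0-V$. Call $z^j$ its initial state. We work on $\mathcal G$, with $N$ large.

\medskip\noindent\textbf{The chain stays in $\Omega$.} Whatever the root does, $h=\partial_2\Psi(q_o,B_o)$ vanishes before $t_H$ and satisfies $|h|\le4A\le N^{1/4}$. Apply the two points of Lemma~\ref{lem:response} alternately, from the root down. On $I_H$, every $\alpha\ne o$ satisfies $|q_\alpha|\le2\Lambda$ and $q_\alpha-\bar q_\alpha\prec N^{-1/4}$. By (G2), all forces are evaluated in $\Omega$. The lemma also gives
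\begin{equation}\label{eq:Bo}
\|B_o-\sqrt\eps\,\Sigma_Hh\|_H\prec1 .
\end{equation}
Write the amplitude of the root as $\zeta^{\rm free}+\zeta$. Then $\zeta$ is a noiseless oscillator of frequency $1/4$ driven by $f=\sqrt\eps\,\partial_1\Psi(q_o,B_o)$. With $Z=\psi(1/4)A/2$, it starts from $|\zeta_{t_H}|=jZ$.

\medskip\noindent\textbf{The rest state.} Let $j=0$. If $f$ and $h$ vanish before time $t$, then $|q_o(t)|$ and $|B_o(t)|$ are smaller than $A'$, by (G4) and \eqref{eq:Bo}. Since $\Psi$ vanishes on $[-A',A']^2$, $f$ and $h$ vanish at time $t$ too. Hence $\zeta=0$ on $I_H$.

\medskip\noindent\textbf{The oscillating state.} Let $j=1$. By \eqref{eq:Bo} and $\|y_H\|\le M$, we have $|B_o|\le C\sqrt\eps A\le A$, and so $|f|\le C\eps Z$. Suppose that $t\in I_H$ is the first time at which $|\zeta_t|<Z/2$. By slow variation, $|\zeta|<Z$ on $[t-2\eps^{-1/2},t]\cap I_H$. This interval therefore does not contain $t_H$, and $|q_o|\le A$ on it. There we have
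\[
h=q_o+O(A'),\qquad f=\sqrt\eps B_o+O(A')=\eps\Sigma_Hh+O(A').
\]
Since $A'/Z\to0$ and $\Lambda/Z\to0$, Lemma~\ref{lem:averaging} applies with $t_0=t-\ell$ and a universal constant in place of $M$. By Proposition~\ref{prop:cascade}, $\Re\sigma_{1/4}\ge2c$. For $\eps$ below a universal threshold, we get $|\zeta_t|\ge|\zeta_{t-\ell}|\ge Z/2$, a contradiction. Hence $|\zeta|\ge Z/2$ on $I_H$. The same bound holds between two randomizations, since damping can only decrease $|\zeta|$.

\medskip\noindent\textbf{Conclusion.} By Fubini's theorem, we can fix the noise drawn before the release of the root so that \eqref{eq:good} holds for the conditional probability. The points $z^0,z^1$ are then deterministic. For a non-root node, the state at the release is a linear function of $q_\alpha(t_H-\delta)$, $q_\alpha(t_H)$ and the two Gaussian variables in between. It is thus $O(\Lambda)$.

By Lemma~\ref{lem:extension}, on $\mathcal G$ the two trajectories are also those of the chain with potential $U_0-\tilde V$. Let $U=U_0-\tilde V*\varrho$, where $\varrho$ is an even smooth mollifier. Then $U$ is smooth and even, and its Hessian lies between $1/20$ and $17$ for $\eps$ small. The gradients are Lipschitz and the time horizon is finite. So, if the support of $\varrho$ is small enough, the trajectories for $U$ stay within distance $1$ of the previous ones up to $t_{\max}$. On $\mathcal G$, they remain respectively in
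\[
\mathcal A^0=\big\{|v_o+i\psi(1/4)x_o|\le Z/8\big\},\qquad\mathcal A^1=\big\{|v_o+i\psi(1/4)x_o|\ge Z/4\big\}
\]
for $\exp(N^{\varsigma'})$ transitions. The distance between these sets tends to infinity with $N$.

Finally, given a large $d$, take $N=\lfloor d^{1/H}/4\rfloor$. Complete the dimension with independent standard Gaussian coordinates started at $0$. Then $|z^j|=O(\Lambda\sqrt d+A)=o(d)$, and any $\varsigma<\varsigma'/H$ works.
\end{proof}

\subsection{Proofs of Theorem~\ref{thm:meta} and Corollary~\ref{cor:rate}}

\begin{proof}[Proof of Theorem~\ref{thm:meta}]
With $\eps$ from Proposition~\ref{prop:normalized}, take $c_0=\eps^4/5$ and $\kappa_0=500\,\eps^{-8}$.

Suppose first that $T\sqrt L\le\pi$. Multiplying the positions by $s>0$ turns a gHMC chain into another one, with $(\delta,\gamma,m,L)$ replaced by $(s\delta,\gamma/s,m/s^2,L/s^2)$. We may therefore assume that $L=25\eps^{-4}\ge17$. Then $T\le\eps^2$, $\gamma\le\eps^2$ and $m\le1/20$, so Proposition~\ref{prop:normalized} applies. Its last sentence absorbs the change of scale.

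Suppose now that $T\sqrt L>\pi$. We use the Gaussian resonance described in \cite{GLMM}. The angles $\varphi_\lambda=2\arcsin(\delta\sqrt\lambda/2)$ satisfy $K\varphi_L>\pi$ and $\varphi_m\le\varphi_L/2$. So $K\varphi_\lambda\in\pi\N$ for some $\lambda\in[m,L]$. For $U(x)=\lambda|x|^2/2$, $K$ Verlet steps are plus or minus the identity, and $|x_n|=|x_0|$ for all $n$. The sets $\{x=0\}$ and $\{|x|=1\}$ give the result.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:rate}]
Here $r$ is again the factor of Theorem~\ref{thm:contraction}.

1. Theorem~\ref{thm:contraction} and the fixed point theorem in $\mathcal P_2$ give an invariant law and \eqref{eq:defrho} with $\rho=-\ln(r)/K$. Conversely, take $U(x)=m|x|^2/2$, and let $\nu$ be a translate of $\tilde\mu$ along an eigenvector of the linear part of the transition for the eigenvalue $r$. Then $\mathcal W_2(\nu P^n,\tilde\mu)=r^n\mathcal W_2(\nu,\tilde\mu)$.

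2. Suppose that \eqref{eq:defrho} holds with some $\rho>0$, and apply it to the potentials of Theorem~\ref{thm:meta}. Choose $n_0=O(\ln d)$ with $Cd^Ce^{-\rho Kn_0}\le1/2$. The triangle inequality gives $\mathcal W_2(\delta_{z^j},\tilde\mu)\le2\mathcal W_2(\delta_{z^j},\delta_{z^j}P^{n_0})$. This is at most polynomial in $d$, because $|z^j|\le d$ and $|\na U(x)|\le L|x|$. By \eqref{eq:defrho} with $n=d$, $\mathcal W_2(\delta_{z^0}P^d,\delta_{z^1}P^d)\to0$. Theorem~\ref{thm:meta} shows that this distance is at least $1/2$ for large $d$, a contradiction.

3. For the lower bound take $\eta=0$ and $K=\lfloor1/(\delta\sqrt L)\rfloor$. Then $\sqrt L\le\gamma\le2\sqrt L$, and the first point with \eqref{eq:rbounds} gives $\rho_*\ge\delta m/(6\sqrt L)$. For the upper bound, the second point lets us assume that $\gamma>c_0\sqrt L$, and $c_0\sqrt L\ge2\sqrt m$. As noted in Section~\ref{sec:proofA}, \eqref{eq:rbounds} is valid in this range, so $1-r\le2mT/\gamma\le2m/\gamma^2\le1/2$. The Gaussian example of the first point gives
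\[
\rho_*\le\frac{-\ln r}K\le\frac{4\delta m}\gamma\le\frac4{c_0}\,\frac{\delta m}{\sqrt L}.\qedhere
\]
\end{proof}

\end{document}
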